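\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[divide={2.45cm,*,2.45cm}]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{nothm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\T}{\textnormal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Ext}{\textnormal{Ext}}
\newcommand{\pd}{\textnormal{pd}}
\newcommand{\tor}{\textnormal{tor}}
\newcommand{\aff}{\textnormal{aff}}
\newcommand{\rss}{r_{\textnormal{ss}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tL}{\widetilde{\Lambda}}
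\newcommand{\hs}{\widehat{s}}
\newcommand{\hw}{\widehat{w}}

\begin{document}

\title[Projective dimension via alcove walks]{Projective dimension of simple pro-$p$-Iwahori--Hecke modules via alcove walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be the pro-$p$-Iwahori--Hecke algebra over $\fpb$ of a split reductive group over a local field of residual characteristic $p$. Under a mild hypothesis on $p$, Kozio\l{} determined which simple $\cH$-modules have finite projective dimension. We give a short proof of his theorem that treats all simple modules at once. It rests on the product formula for the alcove walk bases and on the center of $\cH$. It uses neither the classification of simple modules nor that of supersingular modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group over a nonarchimedean local field $F$ with residue field $k_F$ of characteristic $p$. A nonzero smooth mod-$p$ representation of $G$ has nonzero invariants under a pro-$p$-Iwahori subgroup $I(1)$, and these form a module over $\cH=\fpb[I(1)\backslash G/I(1)]$. The simple $\cH$-modules are known: Abe \cite{abe1} described them in terms of supersingular modules for Levi subgroups, which were classified by Ollivier \cite{ollivier} and Vign\'eras \cite{vig3}.

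On the homological side, Ollivier and Schneider \cite{os} attached to every $\cH$-module a resolution coming from the Bruhat--Tits building. They showed that $\cH$ is Gorenstein, although its global dimension is usually infinite. Kozio\l{} \cite{koziol} then found the simple modules of finite projective dimension. The purpose of this note is to give a simpler proof of his result.

\begin{nothm}[Kozio\l]
Assume $p\nmid|\pi_1(G)_\tor|$. Let $M$ be a standard Levi subgroup, $\nn$ a simple supersingular right $\cH_M$-module, and $\mm$ a simple subquotient of the coinduced module $I_M(\nn)$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\pd_{\cH}(\mm)<\infty$;
\item $\pd_{\cH_M}(\nn)<\infty$;
\item $M$ has root system $A_1\times\cdots\times A_1$ (the empty product is allowed), and $\T^M_{\alpha^\vee(x)}$ is the identity on $\nn$ for every simple root $\alpha$ of $M$ and every $x\in k_F^\times$.
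\end{enumerate}
If they hold and $G$ is semisimple, then the Ollivier--Schneider resolution of $\mm$ is a projective resolution, and $\pd_{\cH}(\mm)$ is the rank of $G$.
\end{nothm}

The proof in \cite{koziol} follows the construction of the simple modules. It settles the supersingular case from the explicit classification. It then tracks projective dimension through extension to a larger Levi subgroup, through coinduction (using an exact left adjoint), and through passage to subquotients (using a \v{C}ech resolution). Dupr\'e \cite[\S 3.3]{dupre} later gave another proof of (i)$\Rightarrow$(ii), based on Abe's classification and on the values of the adjoints of parabolic induction on simple modules.

We use none of these steps. We keep from \cite{koziol} the reduction to the finite-dimensional parahoric subalgebras $\cH_J$, which we reprove, and the idea of looking for an obstruction with $|J|\leq 2$. The only information about $\mm$ that we need, besides its simplicity, is its central character.

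The argument runs as follows. Section \ref{notation} recalls the alcove walk bases and the center. In Section \ref{prelim} we show that an $\cH_J$-module is projective exactly when certain ``invariants'' are ``norms,'' as for a finite $p$-group. Section \ref{resolutions} contains the reduction to the $\cH_J$. In Section \ref{sufficient} we observe that, in type $A_1\times\cdots\times A_1$, an explicit central element turns every invariant into a norm. So every module on which this element is invertible has finite projective dimension, and subquotients need no separate treatment. Section \ref{simple} proves the converse for simple modules. Section \ref{coinduction} computes the central character of $I_M(\nn)$ and deduces the theorem.

The results on $\cH$ that we quote, beyond its presentation, are stated below as (A)--(D). No result of \cite{koziol} is used.

\section{Notation}\label{notation}

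\subsection{General notation}
Put $k=\fpb$. All modules are right modules. Fix a uniformizer $\varpi$ of $F$ and a split maximal torus $T$, with roots $\Phi$, positive roots $\Phi^+$ and Weyl group $W_0$. Let $\rss$ be the semisimple rank of $G$ and $r_Z$ the rank of its center. The abelian group $\pi_1(G)=X_*(T)/\bbZ\Phi^\vee$ has rank $r_Z$.

Give $\cA=X_*(T)\otimes\bbR$ a $W_0$-invariant Euclidean norm. The \emph{walls} are the hyperplanes $\{\alpha=n\}$ with $\alpha\in\Phi$, $n\in\bbZ$, and the \emph{alcoves} are the components of their complement. We take $I(1)$ to be attached to the alcove $C$ on which $0<\alpha<1$ for all $\alpha\in\Phi^+$. For $\mu\in X_*(T)$ put
$$\Phi_\mu=\{\alpha\in\Phi:\langle\alpha,\mu\rangle=0\}.$$
A \emph{$\mu$-wall} is a wall $\{\alpha=n\}$ with $\alpha\in\Phi_\mu$.

\subsection{Weyl groups}
The group $\tW=N_G(T)/(T\cap I(1))$ is an extension by $T(k_F)$ of
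$$W=X_*(T)\rtimes W_0=W_\aff\rtimes\Omega,$$
where $\Omega\cong\pi_1(G)$ is the stabilizer of $C$. We identify $\nu\in X_*(T)$ with the class of $\nu(\varpi)^{-1}$ in $\tW$, which translates $\cA$ by $\nu$. Then $\tL=\ker(\tW\to W_0)$ equals $X_*(T)\times T(k_F)$, compatibly with $W_0$. If $w$ has image $\overline{w}\in W_0$ and $x\in\cA$, we put $x^w=\overline{w}^{-1}(x)$. This is a linear right action.

Let $S$ be the set of reflections in the walls of $C$. For $s\in S$, let $a_s$ be the affine root that vanishes on the wall of $s$ and is positive on $C$, and let $\alpha_s\in\Phi$ be its gradient. A subset $J\subset S$ has \emph{finite type} if it generates a finite group $W_J$, or equivalently if the $\alpha_s$, $s\in J$, are linearly independent. Such subsets correspond to the facets of $\overline{C}$. We write $\tW_J\subset\tW$ for the preimage of $W_J$, and $\hw_J$ for a lift of its longest element $w_J$.

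We say that $w$ \emph{crosses} a wall if that wall separates $C$ from $wC$. The length $\ell(w)$ is the number of walls crossed. Let $n_\alpha(A)$ be the integer part of $\alpha$ on an alcove $A$. Then $\sum_{\alpha\in\Phi^+}|n_\alpha(A)-n_\alpha(A')|$ walls separate $A$ from $A'$, and hence
\begin{equation}\label{monotone}
\ell(w_1\cdots w_m)=\sum_i\ell(w_i)\iff \big(n_\alpha(w_1\cdots w_iC)\big)_{0\leq i\leq m}\text{ is monotone for every }\alpha\in\Phi.
\end{equation}

\subsection{Hecke algebras}
The algebra $\cH$ has the basis $\{\T_w\}_{w\in\tW}$ of characteristic functions of double cosets, and $\T_w\T_{w'}=\T_{ww'}$ when lengths add. For the standard lifts $\hs\in\tW$ of the $s\in S$ we have
$$\T_{\hs}^2=\T_{\hs}\,c_s,\qquad c_s=\sum_{x\in k_F^\times}\T_{\alpha_s^\vee(x)}.$$
For $J$ of finite type, $\cH_J$ is the subalgebra spanned by the $\T_w$ with $w\in\tW_J$.

Fix a strictly antidominant vector $o_-\in\cA$ and let $\cO$ be its $W_0$-orbit. The elements of $\cO$ index the spherical orientations, and $W_0$ permutes them freely.

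\medskip

\noindent\textbf{(A) Alcove walk bases} (\cite[\S 5, Thm.~5.25]{vig1}, following \cite{goertz}). For each $o\in\cO$ there is a basis $\{E_o(w)\}_{w\in\tW}$ of $\cH$ such that $E_o(w)=\T_w$ if $\ell(w)=0$, and
\begin{equation}\label{product}
E_o(\hs)=\begin{cases}\T_{\hs}&\text{if }\langle\alpha_s,o\rangle<0,\\ \T_{\hs}-c_s&\text{if }\langle\alpha_s,o\rangle>0,\end{cases}
\qquad
E_o(w)E_{o^w}(w')=\begin{cases}E_o(ww')&\text{if }\ell(ww')=\ell(w)+\ell(w'),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Expanding along a reduced word shows that $E_o(w)-\T_w$ is a combination of shorter $\T_{w'}$, and that $E_o(w)\in\cH_J$ for $w\in\tW_J$. For fixed $o$, the $E_o(x)$ with $x\in\tL$ commute.

\medskip

\noindent\textbf{(B) The center} (\cite[\S 1]{vig2}; see also \cite{ollivier}). For a finite $W_0$-stable set $X\subset\tL$, the element $z_X=\sum_{x\in X}E_o(x)$ is central and does not depend on $o$. The center of $\cH$ is a finitely generated $k$-algebra over which $\cH$ is a finite module. In particular, simple modules are finite-dimensional and have a central character.

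\medskip

For $\mu\in X_*(T)$, let $\Gamma_\mu\subset T(k_F)$ be the subgroup generated by the $\alpha^\vee(k_F^\times)$ with $\alpha\in\Phi_\mu$, and let $e_\mu=|\Gamma_\mu|^{-1}\sum_{t\in\Gamma_\mu}\T_t$. For $\lambda\in X_*(T)$ put
$$z_\lambda=\sum_{\mu\in W_0\lambda}E_o(\mu),\qquad z'_\lambda=\sum_{\mu\in W_0\lambda}e_\mu E_o(\mu).$$
Both are central and independent of $o$: apply (B) to $W_0\lambda$ and to $\bigcup_{\mu\in W_0\lambda}\mu\Gamma_\mu$. By definition, a simple module is \emph{supersingular} if it is killed by $z_\nu$ whenever $\Phi_\nu\neq\Phi$ \cite[Def.~6.10]{vig3}.

The same notation, with an index $M$, applies to a standard Levi subgroup $M$ and its subgroup $I(1)\cap M$.

\section{Preliminary results}\label{prelim}

We draw three consequences from \eqref{product}. For the first, fix $J$ of finite type. For $o\in\cO$ and an $\cH_J$-module $V$, define the invariants and the norm element by
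$$V[o]=\{v\in V: vE_o(\hs)=0\text{ for all }s\in J\},\qquad N_o=E_{o^{w_J}}(\hw_J).$$
By \eqref{product}, $VN_o\subset V[o]$, and $V[o]$ is stable under $T(k_F)$. Every $T(k_F)$-eigenvector in $V[o]$ spans a character of $\cH_J$, determined by $o$ and the eigencharacter. So $V[o]$ is a semisimple submodule of $V$. The following criterion should be compared with Norton's description of the projective modules of $0$-Hecke algebras \cite{norton}. Its proof uses that $\cH_J$ is self-injective; see (C) below.

\begin{lemma}\label{criterion}
An $\cH_J$-module $V$ is projective if and only if $V[o]=VN_o$ for all $o\in\cO$.
\end{lemma}

\begin{proof}
The condition passes to direct sums and summands, so for necessity we may take $V=\cH_J$. The elements $b_w=E_{o^{w^{-1}}}(w)$, $w\in\tW_J$, form a basis. The product $b_wE_o(\hs)$ is zero if $\ell(w\hs)<\ell(w)$, and has leading term $\T_{w\hs}$ otherwise. Hence $V[o]$ is spanned by the $b_w$ with $\ell(w\hs)<\ell(w)$ for all $s\in J$. These are the elements $\T_tN_o$ with $t\in T(k_F)$.

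Conversely, suppose that $V$ satisfies the condition. Injective and projective $\cH_J$-modules coincide. Splitting off a maximal injective submodule, we may assume that $V$ has no nonzero injective submodule, and we must show $V=0$. If $v\neq0$, take any $o_1\in\cO$ and a longest $w\in\tW_J$ with $vE_{o_1}(w)\neq0$. This vector lies in $V[o]$ for $o=o_1^w$, so $VN_o\neq0$. As $N_o\in\cH_J[o]$ lies in the socle of $\cH_J$, some homomorphism $\cH_J\to V$ is nonzero on a simple submodule $L$. It is then injective on an injective hull of $L$ inside $\cH_J$, a contradiction.
\end{proof}

\begin{lemma}\label{orthogonal}
Let $\mu,\nu\in X_*(T)$ and $y\in\tW$. If $E_o(\mu)E_o(y)E_{o^y}(\nu)\neq0$, then $\mu^y$ and $\nu$ lie in a common closed Weyl chamber. If moreover $\nu\in W_0\mu$, then $\nu=\mu^y$. In particular, $E_o(\mu)z_\mu=E_o(\mu)^2$.
\end{lemma}

\begin{proof}
The lengths of $\mu$, $y$ and $\nu$ add. In \eqref{monotone}, $n_\alpha$ changes by $\langle\alpha,\mu\rangle$ in the first step and by $\langle\alpha,\overline{y}(\nu)\rangle$ in the last. So no root is positive on $\mu^y$ and negative on $\nu$, which is the first assertion. The others follow because a closed chamber meets each $W_0$-orbit once.
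\end{proof}

The third consequence is a form of the familiar triangularity of the Bernstein relations (compare \cite[\S 3]{abe2}).

\begin{lemma}\label{triangular}
Let $o,o_1\in\cO$ and $x,y\in\tW$. Then $E_o(y)E_{o_1}(x)-E_o(y)E_{o^y}(x)$ is a linear combination of elements $E_o(y')$ with $|o^{y'}-o_1^x|<|o^y-o_1|$.
\end{lemma}

\begin{proof}
If $\ell(x)=0$, the difference is zero. If $x=\hs$, it is zero unless $\alpha_s$ has opposite signs on $o^y$ and $o_1$. In that case it equals $\pm E_o(y)c_s$, a combination of the $E_o(yt)$ with $t\in T(k_F)$, and $|o^y-o_1^s|<|o^y-o_1|$.

Fix $o$, and let $U(o_1,d)$ be the span of the $E_o(y')$ with $|o^{y'}-o_1|<d$. If the lemma holds for $x$ and all $y,o_1$, then $U(o_1,d)E_{o_1}(x)\subset U(o_1^x,d)$, since $E_o(y)E_{o^y}(x)$ is $0$ or $E_o(yx)$. Suppose it holds for $x_1$ and $x_2$, and let $x=x_1x_2$ with lengths adding. Modulo $U(o_1^x,|o^y-o_1|)$ we get
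$$E_o(y)E_{o_1}(x_1)E_{o_1^{x_1}}(x_2)\equiv E_o(y)E_{o^y}(x_1)E_{o_1^{x_1}}(x_2)\equiv E_o(y)E_{o^y}(x_1)E_{o^{yx_1}}(x_2).$$
This is the lemma for $x$, and we conclude by induction on length.
\end{proof}

\section{Resolutions}\label{resolutions}

For $J$ of finite type, let $\Omega_J\subset\Omega$ be its stabilizer. The subalgebra $\cH_J^\dagger=\bigoplus_{\omega\in\Omega_J}\cH_J\T_{\widehat{\omega}}$, where $\widehat{\omega}$ lifts $\omega$, is graded by $\Omega_J$, and each $\T_{\widehat{\omega}}$ is a unit. If $\mm$ is an $\cH$-module and $Q$ is a $k[\Omega_J]$-module, we make $\mm\otimes_kQ$ into an $\cH_J^\dagger$-module by $(v\otimes q)h=vh\otimes q\omega$ for $h$ of degree $\omega$.

\medskip

\noindent\textbf{(C) Results of Ollivier and Schneider} (\cite[Thm.~3.12, Lem.~4.20, Prop.~4.21, \S 5, Cor.~6.12]{os}, stated for right modules). The algebra $\cH_J$ is self-injective, and $\cH$ is free over $\cH_J$ and over $\cH_J^\dagger$ on either side. Every $\cH$-module $\mm$ has an exact resolution
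\begin{equation}\label{resn}
0\longrightarrow R_{\rss}\longrightarrow\cdots\longrightarrow R_0\longrightarrow\mm\longrightarrow0
\end{equation}
whose terms are finite direct sums of modules $(\mm\otimes_k\epsilon_J)\otimes_{\cH_J^\dagger}\cH$. Here $\epsilon_J:\Omega_J\to\{\pm1\}$ is the orientation character of the facet attached to $J$. If $G$ is semisimple and $\mm\neq0$ has finite length, then $\Ext^{\rss}_{\cH}(\mm,\cH)\neq0$.

\medskip

Call $\mm$ \emph{locally projective} if it is projective over $\cH_J$ for every $J$ of finite type. The next reduction is due to Kozio\l{} \cite[Lems.~3.4 and 4.2]{koziol}; we include a proof.

\begin{lemma}\label{local}
Let $\mm$ be an $\cH$-module.
\begin{enumerate}
\item If $\pd_{\cH}(\mm)<\infty$, then $\mm$ is locally projective.
\item If $p\nmid|\pi_1(G)_\tor|$ and $\mm$ is locally projective, then $\pd_{\cH}(R_i)\leq r_Z$ for all $i$. Hence $\pd_{\cH}(\mm)\leq\rss+r_Z$.
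\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite projective resolution over $\cH$ restricts to one over $\cH_J$, where it splits because projectives are injective.

(2) The map $v\otimes h\mapsto vh\otimes\omega$, for $h$ of degree $\omega$, is an isomorphism $\mm\otimes_{\cH_J}\cH_J^\dagger\to\mm\otimes_kk[\Omega_J]$. So the exact functor $Q\mapsto(\mm\otimes_kQ)\otimes_{\cH_J^\dagger}\cH$ preserves projectives. By the hypothesis on $p$, the ring $k[\Omega_J]$ is a finite product of Laurent polynomial rings in at most $r_Z$ variables. Thus $\epsilon_J$ has a projective resolution of length at most $r_Z$, to which we apply the functor.
\end{proof}

\section{Modules of finite projective dimension}\label{sufficient}

The module in the following proposition need not be simple, or even finitely generated.

\begin{propn}\label{suff}
Suppose that $\Phi_\lambda$ has type $A_1\times\cdots\times A_1$. Then every $\cH$-module $\mm$ on which $z'_\lambda$ acts bijectively is locally projective.
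\end{propn}

\begin{proof}
Fix $J$ and $o$. Since $z'_\lambda$ is an automorphism of $\mm$, we have $\mm[o]=\mm[o]z'_\lambda$. By Lemma \ref{criterion}, it suffices to show that $uE_o(\mu)\in\mm N_o$ for $\mu\in W_0\lambda$ and $u\in\mm[o]e_\mu\subset\mm[o]$.

If $\langle\alpha_s,\mu\rangle<0$ for some $s\in J$, then $\mu$ crosses the wall of $s$. So $E_o(\mu)\in E_o(\hs)\cH$ and $uE_o(\mu)=0$.

Otherwise, let $K=\{s\in J:\langle\alpha_s,\mu\rangle=0\}$. The roots $\alpha_s$, $s\in K$, are linearly independent elements of $\Phi_\mu$, so they are pairwise orthogonal, and we may take $\hw_K=\prod_{s\in K}\hs$. For $s\in K$ we have $uc_s=-u$ and $uE_o(\hs)=0$, whence $uE_{o^s}(\hs)=\pm u$. Put $o_1=o^{w_K}$. By orthogonality $E_{o_1}(\hw_K)=\prod_{s\in K}E_{o^s}(\hs)$, so
$$uE_o(\mu)=\pm uE_{o_1}(\hw_K)E_o(\mu)\in k\,uE_{o_1}(y),\qquad\text{where }y=\hw_K\mu.$$
For $x\in C$ and $s\in J$ we have
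$$a_s(y^{-1}x)=a_s(w_Kx)-\langle\alpha_s,\mu\rangle<0.$$
Indeed, if $s\in K$, then $a_s(w_Kx)<0$. If $s\notin K$, then $\langle\alpha_s,\mu\rangle\geq1$, while $a_s(w_Kx)<1$ because the closure of $w_KC$ contains the facet of $J$, on which $a_s=0$. Thus $\ell(y\hs)<\ell(y)$ for all $s\in J$, and so $y=y'\hw_J$ with lengths adding. As $o_1^y=o$, we obtain $E_{o_1}(y)=E_{o_1}(y')N_o$.
\end{proof}

\section{Simple modules}\label{simple}

In this section $\mm$ is a simple $\cH$-module and $\lambda\in X_*(T)$ is such that
\begin{equation}\label{support}
z_\lambda\text{ acts on $\mm$ by a scalar }\zeta\neq0,\qquad z_\nu\text{ kills $\mm$ whenever }|\Phi_\nu|<|\Phi_\lambda|.
\end{equation}
As in \cite{abe1}, we decompose $\mm$ under the translations. By Lemma \ref{orthogonal}, for each $o$ the elements $\zeta^{-1}E_o(\mu)$, $\mu\in W_0\lambda$, act on $\mm$ as orthogonal idempotents with sum $1$.

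A \emph{triple} $(v,o,\mu)$ will consist of $o\in\cO$, $\mu\in W_0\lambda$ and a nonzero $T(k_F)$-eigenvector $v\in\mm E_o(\mu)$. If $vE_o(y)\neq0$, then $(vE_o(y),o^y,\mu^y)$ is again a triple, by Lemma \ref{orthogonal}. We say it is obtained by \emph{moving along $y$}. A triple is a \emph{sink} if $vE_o(y)=0$ for every $y$ that crosses a $\mu$-wall.

Moving a sink gives a sink. Indeed, if $x$ crosses a $\mu^y$-wall and $\ell(yx)=\ell(y)+\ell(x)$, then $yx$ crosses a $\mu$-wall.

For $\lambda=0$, the next lemma recovers the fact that a simple supersingular module contains a character of the affine subalgebra \cite{ollivier, vig3}.

\begin{lemma}\label{sink}
There exists a sink.
\end{lemma}

\begin{proof}
Otherwise there is an infinite sequence of triples $(v_i,o_i,\mu_i)$, each obtained from the previous one by moving along an element that crosses a $\mu_{i-1}$-wall. By \eqref{product}, a composite of consecutive such moves is again such a move. So we may pass to a subsequence and assume that $o_i=o$ is constant. Then the moves are along elements $x_i=\nu_it_i\in X_*(T)\times T(k_F)$, the cocharacter $\mu_i=\mu$ is constant, and $\Phi_\mu\not\subset\Phi_{\nu_i}$.

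Since $E_o(\mu)E_o(\nu_i)\neq0$, this product is $E_o(\mu+\nu_i)$, and Lemma \ref{orthogonal} gives $\Phi_{\mu+\nu_i}=\Phi_\mu\cap\Phi_{\nu_i}\subsetneq\Phi_\mu$. By \eqref{support}, the element $E_o(\mu+\nu_i)^2=E_o(\mu+\nu_i)z_{\mu+\nu_i}$ kills $\mm$. So the $E_o(x_i)$ are commuting nilpotent operators on $\mm E_o(\mu)$. For $n=\dim\mm$ this forces $v_n=v_0E_o(x_1)\cdots E_o(x_n)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{key}
Assume that $\mm$ is locally projective. Let $(v,o,\mu)$ be a sink, and let $J$ be of finite type with $\alpha_s\in\Phi_\mu$ for all $s\in J$. Then $vN_o\neq0$. Consequently:
\begin{enumerate}
\item if $J=\{s\}$, then $\alpha_s^\vee(k_F^\times)$ fixes $v$;
\item if $J=\{s,s'\}$ and $\alpha_s,\alpha_{s'}$ are distinct and not orthogonal, then they have the same sign on $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $v$ lies in $\mm[o]$, so it spans a character $\chi$ of $\cH_J$. Let $f\in k[T(k_F)]$ be the idempotent of $\chi|_{T(k_F)}$, and put $\sigma=N_of$. Then $\sigma h=\chi(h)\sigma$ for $h\in\cH_J$, and $v\in\mm\sigma$ by Lemma \ref{criterion}. The elements $\hw_J$ and $\mu$ commute. Their lengths add, since $w_J$ crosses only $\mu$-walls and $\mu$ crosses none. With $o_1=o^{w_J}$, we may therefore put
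$$a=\sigma E_o(\mu)=E_{o_1}(\mu)\sigma.$$

We have $\zeta v=vE_o(\mu)\in\mm a$, so $\mm a\neq0$. Since $\mm$ is simple, it is spanned by the vectors $v_y=vE_o(y)$. Choose $y$ with $v_ya\neq0$ and $|o^y-o_1|$ minimal. Lemma \ref{triangular}, with $x=\mu$, gives
$$0\neq\zeta v_ya=v_yE_{o_1}(\mu)a=v_yE_{o^y}(\mu)a.$$
Hence $\mu^y=\mu$ by Lemma \ref{orthogonal}. Thus $(v_y,o^y,\mu)$ is a sink, and $v_y$ also spans a character $\chi'$ of $\cH_J$. From $v_ya\neq0$ we get $\chi'(\sigma)\neq0$. Applying $\chi'$ to $\sigma^2=\chi(\sigma)\sigma$ shows that $\chi(N_o)=\chi(\sigma)\neq0$.

(1) Here $vE_{o^s}(\hs)\neq0$ and $vE_o(\hs)=0$. So $vc_s\neq0$, which means that $\alpha_s^\vee(k_F^\times)$ fixes $v$.

(2) Write $\alpha=\alpha_s$ and $\beta=\alpha_{s'}$, so that $\langle\alpha,\beta^\vee\rangle<0$. Some reduced word for $w_J$ ends in $ss's$, and so
$$N_o\in\cH_J\,E_{o^{ss's}}(\hs)\,E_{o^{ss'}}(\widehat{s'})\,E_{o^s}(\hs).$$
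The character $\chi$ kills $E_o(\hs)$ and $E_o(\widehat{s'})$, but none of these three factors. Thus $E_{o^{ss's}}(\hs)\neq E_o(\hs)$ and $E_{o^{ss'}}(\widehat{s'})\neq E_o(\widehat{s'})$. By \eqref{product}, $s_\alpha s_\beta(\alpha)$ has the same sign on $o$ as $\alpha$, and $s_\alpha(\beta)$ has the same sign on $o$ as $\beta$. The identity $\alpha+s_\alpha s_\beta(\alpha)=-\langle\alpha,\beta^\vee\rangle s_\alpha(\beta)$ shows that the two signs agree.
\end{proof}

\begin{propn}\label{nec}
If $\mm$ is locally projective, then $\Phi_\lambda$ has type $A_1\times\cdots\times A_1$ and $z'_\lambda$ does not kill $\mm$.
\end{propn}

\begin{proof}
Take a sink $(v,o,\mu)$. Let $C_\mu$ be the component of the complement of the $\mu$-walls that contains $C$. Let $\Delta\subset\Phi_\mu$ be the set of gradients of the affine roots that define its walls and are positive on it. As $C_\mu$ is an alcove for $\Phi_\mu$, the set $\Delta$ consists of a base of $\Phi_\mu$ and the lowest root of each irreducible component.

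Let $K\subset\Delta$ be linearly independent. We claim that the sink can be moved along some $y$ such that $yC\subset C_\mu$ and the walls of $C_\mu$ indexed by $K$ are walls of $yC$. Pick $x\in\overline{C_\mu}$ lying on all of these walls. Each point $x+r\mu$ has the same property, and for all but countably many $r\in\bbR$ it lies on $\mu$-walls only. Near such a point, $C_\mu$ coincides with an alcove $yC$, which has the required walls. Take $r$ large, and then an integer $n$ much larger than $r$. The sequence
$$n_\alpha(C),\quad n_\alpha(yC),\quad n_\alpha(C+n\mu)$$
is constant for $\alpha\in\Phi_\mu$ and monotone for the other roots. By \eqref{monotone} and \eqref{product}, $\zeta^nv=vE_o(n\mu)\in vE_o(y)\cH$. So $vE_o(y)\neq0$, which proves the claim.

Apply Lemma \ref{key} to the sink $(vE_o(y),o^y,\mu^y)$ and to $J=\{s\in S:\overline{y}(\alpha_s)\in K\}$. If $\alpha=\overline{y}(\alpha_s)$, then $\langle\alpha_s,o^y\rangle=\langle\alpha,o\rangle$, and $k_F^\times$ acts on $vE_o(y)$ through $\alpha_s^\vee$ as it acts on $v$ through $\alpha^\vee$.

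Taking $|K|=1$, we find that $\alpha^\vee(k_F^\times)$ fixes $v$ for all $\alpha\in\Delta$. Hence $ve_\mu=v$, and $vz'_\lambda=\zeta v\neq0$.

Suppose that $\Phi_\mu$ has a component of rank at least $2$. The elements of $\Delta$ in it are pairwise linearly independent, and form a connected extended Dynkin diagram. Taking for $K$ the pairs of adjacent nodes, we find that they all have the same sign on $o$. This is impossible, as they satisfy a linear relation with positive coefficients.
\end{proof}

\section{Parabolic coinduction}\label{coinduction}

Let $M$ be a standard Levi subgroup. An element of $\tW_M$ is \emph{$M$-negative} if its image in $X_*(T)\rtimes W_{M,0}$ has translation part $\nu$ with $\langle\alpha,\nu\rangle\geq0$ for all $\alpha\in\Phi^+\smallsetminus\Phi_M$. The corresponding $\T^M_w$ span a subalgebra $\cH_M^-\subset\cH_M$. Coinduction is defined through Abe's embedding $j_M^-:\cH_M^-\to\cH$, $\T^{M,*}_w\mapsto\T^*_w$ \cite[\S 4.1]{abe1}:
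$$I_M(\nn)=\Hom_{\cH_M^-}(\cH,\nn),\qquad(\varphi h)(h')=\varphi(hh').$$
We need only one property of this algebra homomorphism.

\medskip

\noindent\textbf{(D) Compatibility with alcove walks} (\cite[Lem.~2.6]{abe2}). If $x\in\tL$ is $M$-negative, then $E^M_{o_-}(x)$ lies in $\cH_M^-$ and $j_M^-(E^M_{o_-}(x))=E_{o_-}(x)$.

\medskip

Choose a dominant $\lambda\in X_*(T)$ with $\Phi_\lambda=\Phi_M$. In $\cH_M$, the element $\tau=\T^M_\lambda=E^M_{o_-}(\lambda)$ is a central unit and $e_\lambda$ is a central idempotent. On a simple $\cH_M$-module $\nn$ they act by scalars $\zeta\in k^\times$ and $\delta\in\{0,1\}$. The group $\Gamma_\lambda$ is generated by the $\alpha^\vee(k_F^\times)$ with $\alpha$ a simple root of $M$, so the second half of condition (iii) says that $\delta=1$. The following computation is standard (cf.~\cite{abe2}).

\begin{lemma}\label{central}
Let $\nn$ be simple and supersingular. On $I_M(\nn)$, the element $z_\lambda$ acts by $\zeta$, the element $z'_\lambda$ acts by $\delta\zeta$, and $z_\nu$ acts by $0$ whenever $|\Phi_\nu|<|\Phi_\lambda|$.
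\end{lemma}

\begin{proof}
Let $X\subset\tL$ be finite and $W_0$-stable, and let $X^-$ be the $W_{M,0}$-stable subset of its $M$-negative elements. These are the elements whose translation part lies in a common closed Weyl chamber with $\lambda$. By Lemma \ref{orthogonal} and (D),
$$z_X\,j_M^-(\tau)=\sum_{x\in X^-}E_{o_-}(x)E_{o_-}(\lambda)=j_M^-(z^M_{X^-}\tau).$$
For $\varphi\in I_M(\nn)$ and $h\in\cH$, it follows that
$$(\varphi z_X)(h)=\varphi\big(hz_X\,j_M^-(\tau)\big)\tau^{-1}=\varphi(h)\,z^M_{X^-}.$$
The only $M$-negative element of $W_0\lambda$ is $\lambda$. So $z_\lambda$ and $z'_\lambda$ act through $\tau$ and $e_\lambda\tau$. If $X=W_0\nu$ with $|\Phi_\nu|<|\Phi_M|$, then $z^M_{X^-}$ is a sum of elements $z^M_{\nu'}$ with $\Phi_M\not\subset\Phi_{\nu'}$, and these kill $\nn$ by supersingularity.
\end{proof}

\begin{proof}[Proof of the theorem]
The scalars of Lemma \ref{central} are the same on the subquotient $\mm$. Thus \eqref{support} holds, and $z'_\lambda$ acts on $\mm$ by $\delta\zeta$. By Propositions \ref{suff} and \ref{nec}, $\mm$ is locally projective if and only if $\Phi_M$ has type $A_1\times\cdots\times A_1$ and $\delta=1$. With Lemma \ref{local}, this gives (i)$\Leftrightarrow$(iii).

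The kernel $\bbZ\Phi^\vee/\bbZ\Phi_M^\vee$ of $\pi_1(M)\to\pi_1(G)$ is torsion-free, so $p\nmid|\pi_1(M)_\tor|$. We may therefore apply the equivalence just proved with $(M,\nn)$ in place of $(G,\mm)$. This gives (ii)$\Leftrightarrow$(iii).

Finally, suppose that the conditions hold and that $G$ is semisimple. Then $r_Z=0$, so \eqref{resn} is a projective resolution by Lemma \ref{local}. Its length is $\rss$, and $\Ext^{\rss}_{\cH}(\mm,\cH)\neq0$ by (C). Hence $\pd_{\cH}(\mm)=\rss$.
\end{proof}

\begin{remark}
The proof gives slightly more than the theorem. The hypothesis on $p$ enters only through Lemma \ref{local}(2), so (i)$\Rightarrow$(iii) holds for every $p$. Under that hypothesis, Proposition \ref{suff} shows that the localization $\cH[1/z'_\lambda]$ has global dimension at most the rank of $G$ whenever $\Phi_\lambda$ has type $A_1\times\cdots\times A_1$: a module over it has a projective resolution of at most that length over $\cH$, which we may localize.
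\end{remark}

\end{document}
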